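\documentclass[letterpaper,onecolumn,10pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{framed,color}
\definecolor{shadecolor}{rgb}{0.9,0.9,0.9}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ration}{\textsc{Ration}}

\begin{document}

\title{Ration: The Optimal Throughput of Balanced Medium Access under Reactive Jamming}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A reactive jammer senses whether a wireless channel is in use before it decides to block it. Suppose that it may block a $(1-\eps)$-fraction of every window of at least $T$ time steps. The \textsc{AntiJam} protocol of Richa, Scheideler, Schmid and Zhang then uses an $e^{-\Theta(1/\eps^2)}$-fraction of the remaining steps, given rough estimates of $T$ and of the number $n$ of nodes. This article determines the best possible fraction for protocols that, like \textsc{AntiJam}, keep the access probabilities of all nodes close to each other. For large $n$ and $T$ it is
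\[
\rho^*(\eps)=\max_{0<a<1}\Big(1-\frac a\eps\Big)\frac{a\ln(1/a)}{1-a},
\]
which is asymptotic to $\frac14\eps\ln(1/\eps)$ as $\eps\to0$. Our protocol \Ration\ comes arbitrarily close to this value without knowing anything about $n$, $T$ or $\eps$. For constant $\eps$ it converges in $O(T+\log n)$ steps with high probability. We also show that the fraction tends to $1$ if unequal access probabilities are allowed.
\end{abstract}

\section{Introduction}\label{sec:intro}

A medium access (MAC) protocol that faces a jammer has to make do with the time steps that the jammer leaves alone. If the jammer is \emph{adaptive}, it selects these steps with knowledge of the protocol's history. If it is also \emph{reactive}, it first listens to the channel, and it can then give away exactly those steps in which nobody is transmitting.

Richa, Scheideler, Schmid and Zhang~\cite{antijam} proved that a constant fraction of the non-jammed steps can be used even against such a jammer. Their constant decays faster than exponentially in $1/\eps$, where $\eps$ is the share of the time that is not jammed. This article finds the optimal constant as a function of $\eps$. It also removes the need for estimates of the system parameters and shortens the convergence time.

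\subsection{Related Work}

Awerbuch, Richa and Scheideler~\cite{ars} introduced competitive throughput under a continuously running jammer, which in their work is adaptive but not reactive. The closest result to ours is the analysis of \textsc{AntiJam} in~\cite{antijam} (see also the journal version~\cite{ton}). Its nodes share a parameter $\gamma=O(1/(\log T+\log\log n))$. With $m=\max\{T,n\}$, it is shown to be $e^{-\Theta(1/\eps^2)}$-competitive against a reactive jammer after
\[
\Theta\Big(\frac{\log m}{\eps}\max\Big\{T,\ \frac{e^{\Theta(1/\eps^2)}}{\eps\gamma^2}\log^3m\Big\}\Big)
\]
steps. We are not aware of a later improvement of this competitive ratio. Ogierman et al.~\cite{sade} obtain a ratio that is exponentially small in a power of $1/\eps$ in the SINR model, and they conjecture that a polynomial dependence is possible there. We obtain a polynomial dependence in the single-hop reactive model and make no claim about the SINR model.

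Leader election has been studied under the same kind of jamming budget. The protocol \textsc{Select}~\cite{select} is self-stabilizing and tolerates a reactive jammer. Klonowski and Paj\k{a}k~\cite{kp} elect a leader quickly under adaptive jamming without knowing $n$, $T$ or $\eps$. In contention resolution with packet arrivals, Chang, Jin and Pettie~\cite{cjp} reach a utilization close to $1/e$ by multiplicative updates, and Bender et al.~\cite{bender} obtain constant throughput against adaptive and reactive jammers. These two works discount or give credit for jammed steps, so their guarantees do not give a competitive ratio when most of the time is jammed. See~\cite{survey} for a survey.

Several ingredients of our protocol come from earlier work. From~\cite{ars,antijam} we take the rule that idle steps raise the access probabilities and successes lower them. From~\cite{antijam} we also take the synchronization of the nodes through their messages. Steering towards a target rate of idle steps is the idea of Idle Sense~\cite{idlesense}, and strongly asymmetric update sizes are used in~\cite{kp}. Access probabilities of the form $1-e^{-y}$ appear in~\cite{cjp}. Our choice of the target rate is an instance of the follow-the-leader rule of online learning (see~\cite{kv}).

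\subsection{Model}

We use the model of~\cite{antijam}. There are $n\ge2$ anonymous, backlogged nodes on a single channel. They start together and operate in synchronized steps $1,2,\dots$. In each step a node either transmits or listens, and a transmitting node gets no feedback.

We call a step \emph{active} if some node transmits, and \emph{free} if it is not jammed. A free step is \emph{idle} if no node transmits, and \emph{successful} if exactly one node transmits. Listeners recognize an idle step and receive the message of a successful step. In all other steps they hear a busy channel. Since every node listens in an idle step, all nodes always agree on which steps were idle.

The adversary knows the protocol and the \emph{history}, which includes all coin flips of earlier steps. It also learns by carrier sensing whether the current step is active, and then decides whether to jam it. As in the analysis in~\cite{antijam}, it cannot tell one transmitter from several at that moment. For $0<\eps\le1$, the adversary is \emph{$(T,1-\eps)$-bounded} if it jams at most $(1-\eps)w$ out of any $w\ge T$ consecutive steps.

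Let $G(t)$ and $S(t)$ be the numbers of free and of successful steps among the first $t$ steps. A protocol is \emph{$\rho$-competitive at time $t$} if $S(t)\ge\rho\,G(t)$. We fix a constant $c\ge1$, and \emph{w.h.p.}\ means with probability at least $1-n^{-c}$.

The nodes in~\cite{antijam} are required to have symmetric roles at all times. We formalize this as follows. A protocol is \emph{balanced} if in every step, given any history, the nodes transmit independently with probabilities $p_v$ such that $p_v\le2p_w$ for all nodes $v,w$. \textsc{AntiJam} is balanced, since its probabilities differ by a factor of at most $1+\gamma$.

\subsection{Our Contributions}

For $a,g,\eps\in(0,1]$ define
\[
\sigma(a)=\frac{a\ln(1/a)}{1-a}\quad(\text{with }\sigma(1)=1),\qquad
f(g)=\max_{0<a\le1}(g-a)\,\sigma(a),\qquad
\rho^*(\eps)=\frac{f(\eps)}{\eps}.
\]
For example, $\rho^*(1)=1/e$ and $\rho^*(1/2)\approx0.24$, and $\rho^*(\eps)=(\frac14+o(1))\,\eps\ln(1/\eps)$ as $\eps\to0$. Our main result is that a single protocol achieves this ratio for all $\eps$ at once.

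\begin{theorem}\label{th:main}
For every constant $\delta\in(0,1)$ there is a balanced protocol \Ration, which does not depend on $n$, $T$ or $\eps$, with the following property. Against any $(T,1-\eps)$-bounded reactive adversary, w.h.p.\ it is
\[
(1-\delta)\,(1-1/n)^2\,\rho^*(\eps)\text{-competitive}
\]
at all times $t\ge t_0$, where $t_0=O\big((T+\log(n/\eps))/\eps^2\big)$. If the nodes are given an upper bound $N\ge n$, then $t_0=O\big(T+\log(N/\eps)/\eps^2\big)$. The access probabilities always differ by a factor of at most $1+\delta$.
\end{theorem}

The hidden constants depend only on $c$ and $\delta$. The next theorem gives the converse.

\begin{theorem}\label{th:lower}
For every $\delta\in(0,1)$ there is a constant $C$ such that the following holds if $n\ge C\ln(2/\eps)$ and $T\ge C\ln(2/\eps)/\eps$. Consider any balanced protocol, which may depend on $n$, $T$ and $\eps$.
\begin{enumerate}
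\item There is a $(T,1-\eps)$-bounded reactive adversary for which $\E[S(t)/G(t)]\le(1+\delta)\rho^*(\eps)$ for all $t\ge T$.
\item Let $\eps\le1/2$. If $S(t)\ge1$ holds w.h.p.\ against every such adversary, then
$t=\Omega\big(T+\log n/(\eps^2\log(1/\eps))\big)$.
\end{enumerate}
\end{theorem}

Thus $\rho^*(\eps)$ is the optimal ratio, including the constant factor. The convergence time is optimal for every constant $\eps\le1/2$. For small $\eps$, with $n\ge1/\eps$ and a polynomial bound $N$, it is optimal up to a factor $O(\log(1/\eps))$. We do not close this last gap.

Finally, the limit $\rho^*(\eps)$ is caused by balance alone.

\begin{theorem}\label{th:unbalanced}
There are unbalanced protocols, independent of $n$, $T$ and $\eps$, with the following guarantees.
\begin{enumerate}
\item In the setting of Theorem~\ref{th:main}, a variant of \Ration\ is w.h.p.\ $(1-\delta)$-competitive at all times $t\ge t_0$, with the same bounds on $t_0$.
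\item Another protocol achieves $\E[G(t)-S(t)]=O(nt^{2/3})$, even if the adversary knows all coin flips in advance.
\end{enumerate}
\end{theorem}

\subsection{Article Organization}

Section~\ref{sec:protocol} describes \Ration, and Section~\ref{sec:analysis} proves Theorem~\ref{th:main}. Theorems~\ref{th:lower} and~\ref{th:unbalanced} are proved in Section~\ref{sec:optimality}. Section~\ref{sec:conclusion} lists what remains open.

\section{The \Ration\ MAC Protocol}\label{sec:protocol}

Suppose that many nodes transmit with small probabilities, and that a step is inactive with probability $a$. An active step then has a single transmitter with probability about $\sigma(a)$. In $\tau$ steps the adversary can give away $a\tau$ idle steps, and each further free step succeeds with probability $\sigma(a)$. With the best choice of $a$, the number of free steps that suffices for $Z$ successes is therefore
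\[
\Gamma(Z,\tau)=\inf_{0<a\le1}\Big(a\tau+\frac{Z}{\sigma(a)}\Big).
\]
For $Z>0$ there is a unique minimizer, which we denote by $a(Z/\tau)$ (see Lemma~\ref{lem:calc}). \Ration\ aims at the idle rate $a(Z/\tau)$, where $\tau$ is the elapsed time and $Z$ is roughly the number of successes so far.

The obstacle is that the nodes do not agree on this number, because a sender never knows whether its latest message got through. They do agree on the idle steps, so we let the idle steps record the successes. The nodes allow themselves a ration of $a$ idle steps per time step. Each success lowers the access probabilities slightly, which makes room for a few idle steps beyond the ration. A large surplus of idle steps then certifies to all nodes that many successes have occurred.

Let $\eta>0$ be a constant that is sufficiently small in terms of $c$ and $\delta$, and let $\kappa=\eta^4$. A node with \emph{weight} $y$ transmits with probability $1-e^{-y}$.

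\begin{shaded}
\noindent\textbf{Warm-up.} In step $i=1,2,\dots$ every node has weight $e^{-i}$. The warm-up ends with the first idle step, or with step $\lceil\ln N\rceil$ if $N$ is given and this comes earlier. Let $\ell_0$ be its length, and put
\[
\ell(\tau)=\frac{\ell_0+\ln\tau}{\eta},\qquad M(\tau)=\frac{\ell(\tau)}{\eta^6}.
\]
The nodes stay silent until the number $\tau$ of elapsed steps satisfies $\tau\ge M(\tau)$. They then set $Z:=0$ and execute rounds, one after another.

\medskip
\noindent\textbf{A round that starts after $\tau$ steps.} Let $Z_{\min}(\tau)=2\tau\,b\,\sigma(b)$, where $b=\sqrt{M(\tau)/\tau}$. Every node $v$ sets
\[
Z:=\max\{Z,Z_{\min}(\tau)\},\quad a:=a(Z/\tau),\quad \sigma:=\sigma(a),\quad \ell:=\ell(\tau),\quad W:=0,\quad k_v:=0.
\]
In each step, $v$ has weight $y_v=\exp(-\ell+\kappa(W-k_v))$ and attaches $k_v$ to its message if it transmits. After the step:
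\begin{enumerate}
\item If $v$ received a message with counter $k$, it sets $k_v:=k+1$.
\item It sets $W:=W+(\sigma/\eta)(X-a)$, where $X=1$ if the step was idle and $X=0$ otherwise.
\end{enumerate}
The round ends as soon as $W\ge\eta Z$ or it has lasted at least $\eta\tau$ steps. Then $Z:=Z+D$, where $D=\max\{0,\,W^*-2\ell/\kappa\}$ and $W^*$ is the largest value that $W$ has taken in the round.
\end{shaded}

All variables except $k_v$ and $y_v$ depend only on the pattern of idle steps, so they are the same at all nodes. Since $M(\tau)/\tau$ is decreasing, $b\le1$ in every round.

\section{Analysis}\label{sec:analysis}

We derive Theorem~\ref{th:main} from a statement in which $T$ and $\eps$ do not appear. In this section, $O(\cdot)$ hides absolute constants unless we say otherwise.

\begin{theorem}\label{th:tech}
Against any reactive adversary, with probability at least $1-n^{-c}/2$, \Ration\ satisfies
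\[
(1-1/n)\,G(t)\le(1+O(\eta))\,\Gamma(S(t),t)+O\big(\sqrt{M(t)\,t}\big)\qquad\text{for all }t\ge1.
\]
This remains true if $S(t)$ counts only the successes that occur in rounds.
\end{theorem}

We need two standard inequalities and some calculus.

\begin{lemma}\label{lem:tools}
(Ville) A nonnegative supermartingale with initial value $Y_0$ ever reaches $x>0$ with probability at most $Y_0/x$.

(Chernoff) If each of $w$ binary variables equals $1$ with probability at least $q$ given the earlier ones, then for $0<\theta<1$ their sum is below $(1-\theta)qw$ with probability at most $e^{-\theta^2qw/2}$.
\end{lemma}

\begin{lemma}\label{lem:calc}
\begin{enumerate}
\item The function $\sigma$ is increasing and concave, and $\frac12\le a\sigma'(a)/\sigma(a)\le1$. In particular, $a\le\sigma(a)\le\sqrt a$, and $\sigma(a)/a$ is nonincreasing.
\item For $z>0$, the function $a+z/\sigma(a)$ has a unique minimizer $a(z)$ in $(0,1]$. It is nondecreasing in $z$, and $a(rz)\le r\,a(z)$ for $r\ge1$. Moreover, $z\ge a(z)\,\sigma(a(z))$, and $z\ge2b\sigma(b)$ implies $a(z)\ge b$.
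\item The function $\Gamma$ is nondecreasing in both arguments and subadditive in $Z$, and $\Gamma(Z+U,\tau)\ge\Gamma(Z,\tau)+U$ for $U\ge0$. For $Z>0$ its gradient is $(1/\sigma(a),\,a)$, where $a=a(Z/\tau)$.
\item If $\Gamma(S,t)\ge gt$, then $S\ge t\,f(g)$. The ratio $f(g)/g$ is nondecreasing, and $f(rg)\ge r^2f(g)$ for $0<r\le1$. Finally, $f(1)=1/e$, and for $g<1$,
\[
\frac{g^2}4\ln\frac2g\le f(g)\le\frac{g^2}{1-g}\Big(\frac14\ln\frac1g+\frac1e\Big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
1) The identity $\sigma(a)=\int_0^\infty\frac{a}{(u+a)(u+1)}\,du$ shows that $\sigma$ is increasing and concave. Together with $\sigma(0^+)=0$ this gives $a\sigma'\le\sigma$. With $a=e^{-\lambda}$ we have $\sigma=\lambda/(e^\lambda-1)$, so
$a\sigma'/\sigma=\frac12+\frac12\coth\frac\lambda2-\frac1\lambda\ge\frac12$.
The other claims follow by integrating these bounds, since $\sigma(1)=1$.

2) The derivative of $a+z/\sigma(a)$ is $1-z/\varphi(a)$, where $\varphi=\sigma^2/\sigma'$. By part 1, $a\sigma(a)\le\varphi(a)\le2a\sigma(a)$. Also $\varphi(ra)\ge r\varphi(a)$ for $1\le r\le1/a$, because $\sigma(ra)\ge\sqrt r\,\sigma(a)$ and $\sigma'$ is nonincreasing. Hence $a(z)=\varphi^{-1}(z)$ for $z\le\varphi(1)$, and $a(z)=1$ otherwise. All claims follow from this description.

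3) The function $\Gamma$ is an infimum of linear functions whose coefficients are positive, and the coefficient of $Z$ is at least $1$. It is therefore concave, and $\Gamma(0,\tau)=0$ gives subadditivity. Since the minimizer is unique and continuous, the gradient is that of the minimizing linear function.

4) The inequality $\Gamma(S,t)\ge gt$ says that $S\ge t(g-a)\sigma(a)$ for all $a$. The ratio $f(g)/g=\max_a(1-a/g)\sigma(a)$ is clearly nondecreasing. If $a$ attains $f(g)$, then $f(rg)\ge(rg-ra)\sigma(ra)\ge r^2f(g)$. Next, $f(1)=\max_a a\ln(1/a)=1/e$. For the lower bound take $a=g/2$. For the upper bound write $a=ug$ with $u<1$, and use $u(1-u)\le1/4$ and $u\ln(1/u)\le1/e$.
\end{proof}

The proof of Theorem~\ref{th:tech} proceeds as follows. We first show that the warm-up yields a safe initial weight. We then consider a single round and show that $D$ does not exceed the number of successes, that the total weight is rarely too large, and that the remaining free steps are used at the expected rate. Finally, we charge the free steps of each round to the growth of $\Gamma(Z,\tau)$.

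\begin{lemma}\label{lem:warm}
Each of the following statements holds with probability at least $1-n^{-c}/4$.
\begin{enumerate}
\item $\ell(\tau)\ge\ln(n\tau)/\sqrt\eta$ for all $\tau\ge1$.
\item If the adversary is $(T,1-\eps)$-bounded, then $\ell_0\le T+(c+1)\ln n+2$.
\end{enumerate}
\end{lemma}

\begin{proof}
1) If $n$ exceeds a suitable constant $n_0(c)$, then an idle step $i\le\frac12\ln n$ occurs with probability at most $e^{-\sqrt n}\ln n\le n^{-c}/4$. Otherwise $\ell_0\ge\frac12\ln n$, which suffices. For $n\le n_0(c)$, the claim follows from $\ell_0\ge1$ because $\eta$ is small.

2) Let $i_0=\lceil(c+1)\ln n\rceil+2$. The probability that some warm-up step $i\ge i_0$ is active is at most $\sum_{i\ge i_0}ne^{-i}\le n^{-c}/4$. If there is no such step, the warm-up ends at the latest with the first free step from $i_0$ on. That step is at most $i_0+T-1$.
\end{proof}

From now on we condition on a warm-up that satisfies Lemma~\ref{lem:warm}(1). Fix a round and its starting values $\tau,Z,a,\sigma,\ell$. It lasts at most $\lceil\eta\tau\rceil\le2\eta\tau$ steps. By Lemma~\ref{lem:calc}(2) we have $a\ge b$, that is, $a^2\tau\ge M(\tau)=\ell/(\eta^2\kappa)$. We will use this in the form
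\begin{equation}\label{eq:error}
\frac{\ell}{\kappa\sigma}\le\frac{\ell}{\kappa a}\le\eta^2a\tau.
\end{equation}
Also, $ne^{-\ell}\le\tau^{-1/\sqrt\eta}\le\eta$.

Let $\lambda=\sum_vy_v$ be the current total weight, and let $k=\max_vk_v$. A success is \emph{fresh} if its sender has $k_v=k$. The first fact follows by induction from rule~1 of the protocol.

\begin{fact}\label{fa:sync}
No counter decreases during a round, and $k$ equals the number of fresh successes in the round so far. At most one node has $k_v\ne k$, and this node has $k_v=k-1$. Consequently,
\begin{equation}\label{eq:lambda}
e^{-\ell+\kappa(W-k)}\le\lambda\le\eta\,e^{\kappa(W-k+1)}.
\end{equation}
\end{fact}

In particular, the weights differ by a factor of at most $e^\kappa\le1+\delta$. So do the access probabilities, because $1-e^{-y}$ is concave and vanishes at $0$. Hence \Ration\ is balanced.

\begin{fact}\label{fa:prob}
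Given the history, a step is idle with probability at most $e^{-\lambda}$. Given in addition that the step is active and free, it is a fresh success with probability at least $e^{-\kappa}(1-1/n)\,\sigma(e^{-\lambda})$.
\end{fact}

\begin{proof}
The step is inactive with probability $e^{-\lambda}$. Node $v$ transmits alone with probability $e^{-\lambda}(e^{y_v}-1)\ge e^{-\lambda}y_v$. The nodes with $k_v=k$ carry at least a fraction $(n-1)/(n-1+e^\kappa)\ge e^{-\kappa}(1-1/n)$ of the weight $\lambda$. Now divide by $1-e^{-\lambda}$, and note that $\lambda e^{-\lambda}/(1-e^{-\lambda})=\sigma(e^{-\lambda})$. Given the history and that the step is active, the decision to jam is independent of who transmits.
\end{proof}

The next three lemmas hold for all prefixes of the round simultaneously. For a prefix, $j$ denotes its length, and $G'$ and $S'$ denote its numbers of free and of successful steps. The quantities $W^*$ and $D$ are evaluated on the prefix. If the prefix has $I$ idle steps, then $W=(\sigma/\eta)(I-aj)$. Since $W\le D+2\ell/\kappa$, inequality~\eqref{eq:error} gives
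\begin{equation}\label{eq:idle}
I\le aj+\eta D/\sigma+O(\eta^2a\tau).
\end{equation}

\begin{lemma}\label{lem:cert}
With probability at least $1-\tau e^{-\ell}$, every prefix satisfies $D\le S'$.
\end{lemma}

\begin{proof}
By Fact~\ref{fa:prob} and a union bound, with the stated probability no step with $\lambda>\ell$ is idle. If $W^*>0$, then $W^*$ is attained right after an idle step. Just before that step, $W\ge W^*-1/\eta$ and $\lambda\le\ell$. The lower bound in~\eqref{eq:lambda} yields $\kappa(W^*-1/\eta-k)\le\ell+\ln\ell$. Since $\ln\ell+\kappa/\eta\le\ell$, we get $W^*\le k+2\ell/\kappa$, and $k\le S'$.
\end{proof}

Let $\lambda^*=\ln(1/a)+2\eta$. We call a step \emph{cold} if $\lambda\le\eta$ at its beginning, \emph{moderate} if $\eta<\lambda<\lambda^*$, and \emph{hot} if $\lambda\ge\lambda^*$. The adversary would like its free steps to be hot. The following lemma shows that there are few hot steps altogether.

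\begin{lemma}\label{lem:hot}
With probability at least $1-2e^{-\ell}$, every prefix contains at most $8\eta aj+8\ell/(\eta^2a)$ hot steps.
\end{lemma}

\begin{proof}
Let $h=\ln(\lambda/\lambda^*)/(\eta^2\sigma)$ and $\Psi=1+e^h$. Since counters never decrease, one step increases $\ln\lambda$ by at most $\kappa(\sigma/\eta)(X-a)$. It therefore increases $h$ by at most $\eta(X-a)$. With $\pi=e^h/(1+e^h)$, the next value $\Psi'$ satisfies, given the history,
\[
\E[\Psi']/\Psi\le1+\pi\big(\E[e^{\eta(X-a)}]-1\big).
\]

Suppose first that $\lambda\ge\lambda^*-\eta$. Then $\Pr[X=1]\le ae^{-\eta}$, so
\[
\E[e^{\eta(X-a)}]\le\exp\big(a(1-e^{-\eta}-\eta)\big)\le e^{-a\eta^2/3}\le1-a\eta^2/4.
\]
Thus $\E[\Psi']\le\Psi$. In a hot step $\pi\ge1/2$, and we even get $\E[\Psi']\le e^{-a\eta^2/8}\Psi$.

Suppose now that $\lambda<\lambda^*-\eta$. Then $\ln(\lambda/\lambda^*)\le-\eta/\lambda^*$, so $h\le-1/(\eta\sigma\lambda^*)$. Since $\sigma\le\sqrt a$,
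\[
\sigma\lambda^*\ln\frac1{\eta^3a^2}\le\sqrt a\,\Big(1+\ln\frac1a\Big)\Big(3\ln\frac1\eta+2\ln\frac1a\Big)=O\Big(\ln\frac1\eta\Big)\le\frac1\eta
\]
uniformly in $a$. Hence $\pi\le e^h\le\eta^3a^2$, and $\E[\Psi']\le e^{\eta^3a^2}\Psi$.

Let $H$ be the number of hot steps in the prefix. The two cases show that $\Psi\cdot\exp(a\eta^2H/8-\eta^3a^2j)$ is a supermartingale. Its initial value is at most $2$, because initially $\lambda=ne^{-\ell}<\lambda^*$. By Ville's inequality it stays below $e^\ell$ with probability at least $1-2e^{-\ell}$. The lemma follows since $\Psi\ge1$.
\end{proof}

\begin{lemma}\label{lem:round}
With probability at least $1-2\tau e^{-\ell}$, every prefix satisfies $D\le S'$ and
\[
(1-1/n)\,G'\le(1+O(\eta))\Big(aj+\frac D\sigma+(S'-D)\Big)+O(\eta^2a\tau).
\]
\end{lemma}

\begin{proof}
Let $A_1$ and $A_2$ be the numbers of active free steps in the prefix that are moderate and cold, respectively. Let $F_1$ and $F_2$ be the numbers of fresh successes among them. By Lemma~\ref{lem:calc}(1), a moderate step has $\sigma(e^{-\lambda})\ge\sigma(ae^{-2\eta})\ge e^{-2\eta}\sigma$, and a cold step has $\sigma(e^{-\lambda})\ge e^{-\eta}$. By Fact~\ref{fa:prob}, a step counted by $A_i$ is thus a fresh success with conditional probability at least $q_i$, where
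\[
q_2=e^{-3\eta}(1-1/n),\qquad q_1=\sigma q_2.
\]
It follows that $\exp\big((1-e^{-\eta})q_iA_i-\eta F_i\big)$ is a supermartingale with initial value $1$. We apply Ville's inequality and use $1-e^{-\eta}\ge\eta e^{-\eta}$. With probability at least $1-2e^{-\ell}$, every prefix satisfies $A_i\le e^\eta(F_i+\ell/\eta)/q_i$ for $i=1,2$. By~\eqref{eq:error},
\begin{equation}\label{eq:active}
(1-1/n)(A_1+A_2)\le e^{4\eta}\,(F_1/\sigma+F_2)+O(\eta^2a\tau).
\end{equation}

In a moderate step $\lambda>\eta$, so the upper bound in~\eqref{eq:lambda} gives $k<W+1\le W^*+1$. Apply this to the last fresh success in a moderate step. Since $k$ counts all earlier fresh successes, we obtain $F_1\le W^*+2\le D+3\ell/\kappa$. Therefore
\begin{equation}\label{eq:fresh}
\frac{F_1}\sigma+F_2=\Big(\frac1\sigma-1\Big)F_1+(F_1+F_2)\le\frac D\sigma+(S'-D)+\frac{3\ell}{\kappa\sigma}.
\end{equation}

Every free step is idle, or hot, or counted by $A_1+A_2$. We add~\eqref{eq:idle}, the bound of Lemma~\ref{lem:hot} and~\eqref{eq:active}, and then use~\eqref{eq:fresh} and~\eqref{eq:error}. Together with $S'-D\ge0$ from Lemma~\ref{lem:cert}, this gives the claim. The total failure probability is at most $(\tau+4)e^{-\ell}\le2\tau e^{-\ell}$.
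\end{proof}

It remains to sum over the rounds. Fix a time $t$ after the start of the first round. In the sums below, each round contributes the part of it that lies within the first $t$ steps. Put
\[
\Gamma_t=\Gamma\Big(Z_{\min}(t)+\sum D,\ t\Big).
\]

\begin{lemma}\label{lem:sum}
For every pattern of idle steps,
\[
\sum\Big(aj+\frac D\sigma\Big)\le(1+2\eta)\,\Gamma_t,\qquad
\sum a\tau=O(\Gamma_t/\eta),\qquad
\Gamma(Z_{\min}(t),t)\le3\sqrt{M(t)\,t}.
\]
\end{lemma}

\begin{proof}
In each round $W^*\le\eta Z+1/\eta$, so $D\le\eta Z$. Also $j\le2\eta\tau$. Along the line segment from $(Z,\tau)$ to $(Z+D,\tau+j)$, the ratio of the coordinates thus stays within a factor $1+2\eta$ of $Z/\tau$. By Lemma~\ref{lem:calc}(1,2), the minimizer and its $\sigma$-value stay within the same factor of $a$ and $\sigma$. Integrating the gradient of $\Gamma$ along the segment gives
\[
aj+D/\sigma\le(1+2\eta)\big(\Gamma(Z+D,\tau+j)-\Gamma(Z,\tau)\big).
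\]
Raising $Z$ at the start of a round can only increase $\Gamma$. Moreover, $Z_{\min}(\tau)=2M(\tau)\,\sigma(b)/b$ is increasing in $\tau$, so the last value of $Z+D$ is at most $Z_{\min}(t)+\sum D$. The first claim follows by telescoping.

For the second claim, we show that every completed round has $aj+D/\sigma\ge\eta a\tau/2$. This is clear if $j\ge\eta\tau$. Otherwise $W^*\ge\eta Z$. By Lemma~\ref{lem:calc}(2) we have $Z/\sigma\ge a\tau$, so~\eqref{eq:error} gives $D/\sigma\ge\eta a\tau-2\eta^2a\tau\ge\eta a\tau/2$. At most one round is incomplete, and it has $a\tau\le\Gamma(Z,\tau)\le\Gamma_t$.

For the third claim, insert $a=\sqrt{M(t)/t}$ into the definition of $\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:tech}]
At most one round starts at any time $\tau$. So the probability that Lemma~\ref{lem:round} fails in some round is at most
\begin{equation}\label{eq:union}
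\sum_{\tau\ge2}2\tau\,(n\tau)^{-1/\sqrt\eta}\le n^{-c}/4.
\end{equation}
Assume that this does not happen and that Lemma~\ref{lem:warm}(1) holds.

At most $\min\{t,M(t)+1\}=O(\sqrt{M(t)t})$ of the first $t$ steps precede the first round. For the other steps, let $U=\sum(S'-D)\ge0$. By Lemmas~\ref{lem:round} and~\ref{lem:sum},
\[
(1-1/n)\sum G'\le(1+O(\eta))(\Gamma_t+U).
\]
By Lemma~\ref{lem:calc}(3) and Lemma~\ref{lem:sum},
\[
\Gamma_t+U\le\Gamma\Big(Z_{\min}(t)+\sum S',\ t\Big)\le\Gamma\Big(\sum S',\ t\Big)+3\sqrt{M(t)\,t}.
\]
Since $\sum S'\le S(t)$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
W.h.p.\ both Theorem~\ref{th:tech} and Lemma~\ref{lem:warm}(2) apply. Suppose that
\begin{equation}\label{eq:t0}
t\ge T\qquad\text{and}\qquad M(t)\le\eta^2\eps^2t.
\end{equation}
Then $g=G(t)/t\ge\eps$ and $\sqrt{M(t)t}\le\eta\,G(t)$. Theorem~\ref{th:tech} yields $\Gamma(S(t),t)\ge rgt$ with $r=(1-O(\eta))(1-1/n)$. By Lemma~\ref{lem:calc}(4),
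\[
S(t)\ge t\,f(rg)\ge r^2\,\frac{f(g)}g\,G(t)\ge r^2\rho^*(\eps)\,G(t).
\]
For small enough $\eta$ this is the claimed ratio.

The second condition in~\eqref{eq:t0} reads $\ell_0+\ln t\le\eta^9\eps^2t$. It holds for all $t\ge C(\ell_0+\ln(2/\eps))/\eps^2$, where $C$ depends only on $\eta$. Finally, $\ell_0\le T+(c+1)\ln n+2$, and $\ell_0\le\lceil\ln N\rceil$ if $N$ is given.
\end{proof}

\section{Optimality}\label{sec:optimality}

\subsection{Balanced Protocols}

Fix a balanced protocol and a number $g\in[\eps,1]$. We define an adversary $\mathcal A_g$. In each step it computes $a=\prod_v(1-p_v)$ from the history. It then \emph{marks} the step with probability $\min\{1,g/a\}$ if the step is inactive, and with probability $\max\{g-a,0\}/(1-a)$ if it is active. Given the history, each step is thus marked with probability exactly $g$.

The adversary leaves all marked steps free. It jams an unmarked step unless this would put more than $(1-\eps)w$ jammed steps into a window of length $w\ge T$ that ends with this step. In that case the step is left free, and we call it \emph{forced}. Here the steps before time $1$ count as marked and free.

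By induction on time, $\mathcal A_g$ is $(T,1-\eps)$-bounded. Indeed, a window that ends with a free step has no more jammed steps than the same window shifted back by one. Note also that a step can be forced only if, for some $w\ge T$, the last $w$ steps contain fewer than $\eps w$ marks. In particular, no step is forced if $g=1$.

Let $\eta\le1/8$ be small in terms of $\delta$, and let the constant $C$ of Theorem~\ref{th:lower} be large in terms of $\eta$. By Lemma~\ref{lem:calc}(4), $f(g)\ge f(\eps)\ge\eps^2/e$.

\begin{lemma}\label{lem:marked}
Given any history, a step is marked and successful with probability at most $\beta=(1+2\eta)f(g)$.
\end{lemma}

\begin{proof}
We may assume $a<g$. The probability in question is $(g-a)P_1/(1-a)$, where $P_1$ is the probability that exactly one node transmits. If $p_v\le\eta$ for all $v$, then
\[
P_1=a\sum_v\frac{p_v}{1-p_v}\le\frac{a\ln(1/a)}{1-\eta},
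\]
and the probability is at most $(g-a)\sigma(a)/(1-\eta)\le\beta$. Otherwise, balance gives $p_v\ge\eta/2$ for all $v$. Then $P_1\le n(1-\eta/2)^{n-1}\le\eps^2/e\le\beta$, because $n\ge C\ln(2/\eps)$. Since $g-a\le1-a$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:lower}]
1) Take $g=\min\{1,(1+\eta)\eps\}$, so that $f(g)\le(1+\eta)^2f(\eps)$. By the Chernoff bound, a given step is forced with probability at most
\[
\sum_{w\ge T}e^{-\eta^2\eps w/4}\le\eta\eps^2/e\le\eta f(\eps),
\]
because $T\ge C\ln(2/\eps)/\eps$. With Lemma~\ref{lem:marked} we get $\E[S(t)]\le(1+O(\eta))f(\eps)\,t$. For $t\ge T$ we always have $G(t)\ge\eps t$, which proves the claim.

2) An adversary may jam the first $\lfloor T/2\rfloor$ steps, so $t>T/2$. For the other term, take $g=\min\{1,8\eps\}$. By Lemma~\ref{lem:calc}(4),
\[
\beta\le\frac54\cdot\frac ge\le\frac g2\qquad\text{and}\qquad\beta\le80f(\eps)=O(\eps^2\log(1/\eps)).
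\]
Let $Q$ be the distribution on executions in which each step, given its history, is conditioned on not being both marked and successful. Let $\mathcal E$ be the event that none of the first $t$ steps is forced. By Lemma~\ref{lem:marked},
\[
\Pr[S(t)=0]\ge(1-\beta)^t\,Q[\mathcal E].
\]

If $g=1$, then $Q[\mathcal E]=1$. Otherwise, under $Q$ each step is marked with conditional probability at least $g-\beta\ge4\eps$. Cut time into blocks of $B=\lfloor T/4\rfloor$ steps. Given the past, a block has fewer than $2\eps B$ marks with probability at most $e^{-\eps B/2}\le\eps^2$. A window of length $w\ge T$ contains at least $w/B-2\ge w/(2B)$ whole blocks. Hence $\mathcal E$ holds if every whole block up to time $t$ has at least $2\eps B$ marks, and so $Q[\mathcal E]\ge(1-\eps^2)^t$.

In both cases $\Pr[S(t)=0]\ge\exp(-O(t\,\eps^2\log(1/\eps)))$. This is at most $n^{-c}$ only if $t=\Omega(\log n/(\eps^2\log(1/\eps)))$.
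\end{proof}

\subsection{Unbalanced Protocols}

Both of the following protocols let a single node hold the channel for a long time. The second one is essentially the frozen backoff counter of IEEE~802.11, combined with long bursts.

\begin{proof}[Proof of Theorem~\ref{th:unbalanced}]
1) Run \Ration, except that a node that receives a message during a round never transmits again. Let $t_1$ be the step of the first success in a round, and let $u$ be its sender. Before $t_1$ the execution is one of \Ration. Since $\Gamma(0,t)=0$, Theorem~\ref{th:tech} gives $G(t)=O(\sqrt{M(t)t})$ for all $t<t_1$.

From $t_1$ on, only $u$ transmits, so every free step is idle or successful. Node $u$ never receives a message in a round, so $\lambda\ge e^{-\ell+\kappa W}$ holds in all rounds. The proof of Lemma~\ref{lem:cert} therefore applies with $k=0$. By~\eqref{eq:union}, it shows that $D=0$ in all rounds, except with probability $n^{-c}/4$. By~\eqref{eq:idle} and Lemma~\ref{lem:sum}, the rounds up to time $t$ then contain $O(\sqrt{M(t)t})$ idle steps.

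Altogether, w.h.p.\ Lemma~\ref{lem:warm}(2) holds and $G(t)-S(t)=O(\sqrt{M(t)t})$ for all $t$. Under~\eqref{eq:t0} this is $O(\eta)\,G(t)$.

2) Divide time into epochs, where epoch $i$ has $i^2$ steps. In epoch $i$, each node $v$ draws $r_v$ uniformly from $\{0,\dots,i-1\}$. It listens until it has heard $r_v$ idle steps in this epoch, and then it transmits in all remaining steps of the epoch.

Once a node transmits, no further step of the epoch is idle. So only nodes with minimal $r_v$ transmit, and the epoch has fewer than $i$ idle steps. If the minimum is unique, all other free steps are successful, whatever the adversary does. The minimum is unique with probability
\[
\sum_{m=0}^{i-1}\frac ni\Big(\frac mi\Big)^{n-1}\ge\int_0^1nx^{n-1}\,dx-\frac ni=1-\frac ni.
\]
Epoch $i$ thus contributes at most $i+(n/i)\,i^2$ to $\E[G(t)-S(t)]$. The first $t$ steps meet $O(t^{1/3})$ epochs, which gives the bound.
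\end{proof}

\section{Conclusion}\label{sec:conclusion}

The best competitive ratio of a balanced MAC protocol under reactive jamming is $\rho^*(\eps)$, which is of order $\eps\log(1/\eps)$ for small $\eps$. It can be approached with no knowledge of the network or the jammer, and in time $O(T+\log n)$ for constant $\eps$.

Some questions remain open. For small $\eps$, the upper and lower bounds on the convergence time differ by a factor $\log(1/\eps)$. When no bound on $n$ is given, our upper bound also contains $T/\eps^2$ in place of $T$. We have not optimized the dependence on $\delta$, and the constants in our analysis are large. Finally, \Ration\ relies on a common start, and we do not know whether a self-stabilizing protocol can achieve the same ratio.

\end{document}
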